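# Optimal classical shadow tomography of continuous variable systems with Gaussian measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies of a bosonic state are needed to predict local observables from Gaussian measurements. Suppose that every $r$-mode marginal has $n$-th photon-number moment at most $E$. Consider $L$ observables, each acting on $r$ modes and growing at most like the $\alpha$-th power of the photon number, where $\alpha<n$. For fixed $r,n,\alpha$, the worst-case number of copies needed to predict all of them to accuracy $\epsilon$, with probability $1-\delta$, is

$$\Theta\!\left(\frac1{\epsilon^2}\Big(\frac E\epsilon\Big)^{\frac{3r+4\alpha}{2(n-\alpha)}}\log\frac L\delta\right).$$

The upper bound is attained by a non-adaptive measurement that acts mode by mode and does not depend on the observables. Randomised homodyne detection alone attains it when $n>r/4$. The lower bound holds for all adaptive single-copy Gaussian measurements. For states with at most $M$ photons per mode, we show that the optimal dependence on $M$ is $M^{3r/2}$. We also show that heterodyne detection alone needs exponentially many copies.

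## I. Introduction

A complete classical description of a many-body quantum state is too expensive to obtain, and most experiments need only a list of expectation values. Aaronson's shadow tomography [2] showed that such a list can be learned from few copies. Huang, Kueng and Preskill [3] then gave a practical version, in which each copy is measured in a random basis and the outcomes are stored as a *classical shadow*. The observables may be chosen afterwards, and the number of copies grows only logarithmically with their number.

Becker, Datta, Lami and Rouzé [1] extended this method to continuous variable (CV) systems. They proved that, under a moment constraint, homodyne detection at random phases predicts local and possibly unbounded observables from polynomially many copies. Their polynomial has high degree, because they first reconstruct each marginal in a weighted trace norm. They give no lower bound.

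In this paper we find the optimal number of copies for their prediction task. We estimate each observable directly, and prove a sharp bound on the variance of the estimator.

*Related works:* Gandhari et al. [4] developed CV shadows independently of [1]. For one mode with photon cutoff $M$, their bound scales as $M^{13/3}\log M$. Yang, Sun and Zhou [5] obtained a variance of order $M^4$ for bounded observables, using discretised homodyne detection. Conrad et al. [6] obtained order $M^{2r}$ on $r$ modes with non-Gaussian measurements based on GKP codes. Full tomography under moment constraints is studied in [7], the stability of CV estimators in [8], and shadows for quadrature moments in [9].

Our lower bounds use the photon-number parity. Its expectation is proportional to the Wigner function at the origin, for which Guţă and Artiles [10] found the minimax homodyne risk over smooth classes. Lami [11] showed that even and odd thermal states are nearly indistinguishable by Gaussian measurements, and our hard states are variants of his. Our main contribution is the converse statement: up to constants, no observable is harder than parity.

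### A. Moment constraints

We use the setting of [1]. For a set $A$ of modes, let $\mathsf N_A$ be its total number operator and $H_A=I+\mathsf N_A$. Fix integers $m\ge r\ge1$ and reals $0\le\alpha<n$ and $E\ge1$. An $m$-mode state $\rho$ is *admissible* if

$$\operatorname{tr}(\rho_AH_A^n)\le E\qquad\text{whenever }|A|\le r .\tag{1}$$

An observable $O$ on a set $A$ with $|A|\le r$ is *admissible* if $O=H_A^{\alpha/2}O'H_A^{\alpha/2}$ for a Hermitian $O'$ with $\|O'\|\le1$. Its expectation is $\operatorname{tr}(\rho O):=\operatorname{tr}(H_A^{\alpha/2}\rho_AH_A^{\alpha/2}O')$. Up to normalisation, this covers bounded observables and polynomials of degree $2\alpha$ in the quadratures. By enlarging $A$, we may take $|A|=r$.

A protocol *succeeds* on $O_1,\dots,O_L$ if, for every admissible state, all its $L$ estimates are within $\epsilon$ of the true values with probability at least $1-\delta$. We assume $\delta\le1/4$. Since $|\operatorname{tr}(\rho O)|\le E^{\alpha/n}$, we also assume $\epsilon\le E^{\alpha/n}$. The relevant photon number turns out to be

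$$d_*:=(E/\epsilon)^{1/(n-\alpha)}\ \ge\ E^{1/n}.$$

### B. Gaussian measurements

We call a POVM *Gaussian* if all its effects lie in the ultraweakly closed convex cone generated by the projectors onto pure Gaussian states. This class contains homodyne and heterodyne detection. It is stable under Gaussian unitaries, Gaussian ancillas, classical randomness and feed-forward.

A *single-copy Gaussian protocol* measures the copies one at a time with such POVMs. Each POVM may act jointly on all $m$ modes, and may depend on earlier outcomes and on the observables.

## II. Main results

### A. Upper bounds

**Theorem 1 (CV classical shadows).**

(a) *There is a non-adaptive Gaussian measurement, acting mode by mode and independent of the observables, that succeeds on any $L$ admissible observables with*

$$N\le C^r\,\frac{d_*^{\,3r/2+2\alpha}}{\epsilon^2}\,\log\frac L\delta\tag{2}$$

*copies, where $C=C(n,\alpha)$.*

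(b) *Let $0<\gamma\le r/4$ and $\gamma<n$. Homodyne detection of each mode at an independent uniform phase succeeds with*

$$N\le C^r\,\frac{d_*^{\,2r-2\gamma+2\alpha}}{\epsilon^2}\,\log\frac L\delta$$

*copies, where $C=C(n,\alpha,\gamma)$. In particular, it attains the rate (2) when $n>r/4$.*

Part (b) uses the same data as the homodyne protocol of [1]. Part (a) places a weak amplifier before each homodyne detector.

### B. Lower bounds

**Theorem 2 (Optimality).** *There is a constant $C=C(r,n,\alpha)$ with the following property. If $E\ge2$, $\epsilon\le E^{\alpha/n}/C$ and $m\ge rL$, then there are $L$ admissible observables on which every successful single-copy Gaussian protocol uses*

$$N\ge\frac1C\,\frac{d_*^{\,3r/2+2\alpha}}{\epsilon^2}\,\log\frac L\delta$$

*copies.*

Thus (2) is optimal simultaneously in $\epsilon$, $E$, $L$ and $\delta$. The next result treats the cutoff model of [4], [5].

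**Theorem 3 (Photon cutoff).** *Replace (1) by the promise that every mode contains at most $M\ge1$ photons.*

(a) *Randomised homodyne detection predicts any $L$ observables, each of norm at most one and acting on $r$ modes, with $C^rM^{3r/2}\epsilon^{-2}\log(L/\delta)$ copies. Here $\epsilon\le1$ and $C$ is absolute.*

(b) *If $M\ge M_0(r)$ and $\epsilon\le1/12$, every single-copy Gaussian protocol needs $\Omega_r(M^{3r/2}\epsilon^{-2}\log(1/\delta))$ copies to predict the parity of $r$ modes.*

**Proposition 4 (Heterodyne detection).** *Let $m=r=L=1$, $E\ge2$ and $\epsilon\le E^{\alpha/n}/C$, with $C=C(n,\alpha)$ large enough. There is an admissible observable on which heterodyne detection needs at least $2^{\lfloor d_*/C\rfloor}$ copies.*

Consequently, the polynomial dependence on $1/\epsilon$ stated for heterodyne detection in [1, Sec. II-B] cannot hold. This does not contradict the detailed bound in [1, Sec. V-B], which involves a matrix norm that is not evaluated there.

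## III. Notation and basic notions

### A. Operators and norms

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. An operator is *finite* if it has finitely many non-zero entries in the Fock basis. Once a set of $r$ modes is fixed we drop the subscript $A$, and put

$$\Pi_c:=\mathbf 1\{H\le c\},\qquad Q_c:=e^{-\mathsf N/c}\qquad(c\ge1).$$

The constant $C\ge1$ may change from line to line. It is absolute in Sections III and IV-A. It depends on $n,\alpha,\gamma$ in Sections IV-B and V, and may also depend on $r$ in the lower bounds.

### B. Continuous variable quantum systems

For one mode, let $\hat a=(X+iP)/\sqrt2$, $X_\theta=X\cos\theta+P\sin\theta$ and $P_\theta=X_{\theta+\pi/2}$. The generalised eigenvectors of $X_\theta$ are $|x_\theta\rangle=e^{i\theta\mathsf N}|x\rangle$. For an operator $V$ with a Schwartz kernel, define

$$p_V(x,\theta):=\langle x_\theta|V|x_\theta\rangle,\qquad\chi_V(t,\theta):=\operatorname{tr}(Ve^{itX_\theta}).$$

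Then $\chi_V$ is the Fourier transform of $p_V$ in $x$. In polar coordinates, the Weyl inversion and Plancherel formulas [17] read

$$V=\frac1{2\pi}\int_0^\pi\!\!\int_{\mathbb R}|t|\,\chi_V\,e^{-itX_\theta}\,dt\,d\theta,\qquad\|V\|_2^2=\frac1{2\pi}\int_0^\pi\!\!\int_{\mathbb R}|t|\,|\chi_V|^2\,dt\,d\theta .\tag{3}$$

The commutation relations give

$$\partial_xp_V=i\,p_{[P_\theta,V]},\qquad|\chi_{[X,V]}|^2+|\chi_{[P,V]}|^2=t^2|\chi_V|^2.\tag{4}$$

Mehler's formula [17] states that, for $|w|<1$,

$$\langle x|w^{\mathsf N}|x'\rangle=\frac{1}{\sqrt{\pi(1-w^2)}}\exp\Big(-\frac{1+w}{1-w}\frac{(x-x')^2}4-\frac{1-w}{1+w}\frac{(x+x')^2}4\Big).\tag{5}$$

In particular, $\langle x_\theta|Q_b^2|x_\theta\rangle\le C\sqrt b$. Let $\mathsf m$ be a product of $j\le2$ quadratures. Expanding in ladder operators shows that $\|Q_{2b}^{-1}\mathsf mQ_b\|\le Cb^{j/2}$. Hence

$$\|\mathsf mQ_b\|^2\le Cb^j,\qquad\|\langle x_\theta|\mathsf mQ_b\|^2\le Cb^{j+1/2},\qquad\|\mathsf mQ_b\|_2^2\le Cb^{j+1}.\tag{6}$$

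### C. Concentration inequalities

As in [3], we use the median of means.

**Lemma 5.** *Let $F$ be a real random variable with $\mathbb EF^2\le v$. From $\lceil16v/\epsilon^2\rceil\lceil8\log(L/\delta)\rceil$ independent samples, one can estimate $\mathbb EF$ to within $\epsilon/2$ with failure probability at most $\delta/L$.*

*Proof.* By Chebyshev's inequality, the mean of $\lceil16v/\epsilon^2\rceil$ samples fails with probability at most $1/4$. By Hoeffding's inequality, the median of $g$ such means fails with probability at most $e^{-g/8}$. ∎

## IV. The variance of a CV classical shadow

Measure each of $r$ modes at an independent uniform phase $\theta_j\in[0,\pi)$, and call the record $\xi=(x,\theta)$. For a finite operator $Z$, not necessarily Hermitian, the usual pattern-function estimator [12] is

$$\widehat Z(\xi):=\pi^r\,|\partial_{x_1}|\cdots|\partial_{x_r}|\,p_Z(x,\theta),$$

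where $|\partial_x|$ is the Fourier multiplier $|t|$. This function is bounded and square integrable. By (3), for every state $\rho$,

$$\mathbb E\widehat Z=\operatorname{tr}(\rho Z),\qquad\mathbb E|\widehat Z|^2=\operatorname{tr}\big(\rho\,\mathsf S(Z)\big),\qquad\mathsf S(Z):=\pi^{-r}\!\int|\widehat Z(\xi)|^2\,|x_\theta\rangle\langle x_\theta|\,d\xi .$$

### A. A sharp bound on the second moment

In the following theorem, $a$ and $b$ are the photon numbers on the two sides of the observable, and $c$ is the photon number of the state.

**Theorem 6.** *Let $1\le a\le b$ and $c\ge a$. For every finite operator $Y$ on $r$ modes,*

$$\big\|Q_c\,\mathsf S(Q_aYQ_b)\,Q_c\big\|\le\Big(C\,a\sqrt b\,\min\big\{(c/a)^{1/4},\sqrt b\big\}\Big)^r\,\|Y\|^2 .$$

The proof uses the $TT^*$ method for weighted Schrödinger estimates [13], [14], with the phase $\theta$ as time and $|\widehat Z|^2$ as the weight. The new ingredient is that this weight cannot concentrate in a small cell of outcomes. We state this as an inequality between quadratic forms, so that it extends to several modes.

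**Lemma 7.** *Let $1\le a\le b$, $\tau>0$ and $0<\lambda\le\sqrt b$. Put*

$$\Lambda=\max\{\lambda,\sqrt a\},\qquad\nu=\min\{1,\tau b\},\qquad S=\min\{a,\sqrt a/\lambda\},$$

*and assume $\lambda\tau\Lambda\le1$. For every $(x_0,\theta_0)$ there is an operator $G\ge0$ with $\operatorname{tr}G\le C\nu\sqrt b\,S$ such that, for all finite one-mode $Y$ and $Z=Q_aYQ_b$,*

$$\int_{|\theta-\theta_0|\le\min\{\tau,\pi/2\}}\int_{\mathbb R}\frac{|\widehat Z(x,\theta)|^2}{1+\lambda^2(x-x_0)^2}\,dx\,d\theta\le\operatorname{tr}(Y^\dagger GY).\tag{7}$$

*Proof.* Conjugating by $e^{i\theta_0\mathsf N}$, we may take $\theta_0=0$. Let $\mathcal I$ be the range of $\theta$ in (7). Norms of functions below are in $L^2(dx)$, at fixed $\theta$.

*Step 1: unweighted bounds.* For $V$ with a Schwartz kernel, set

$$[V]^2:=b\|V\|_2^2+\|XV\|_2^2+\|PV\|_2^2.$$

We claim that

$$\int_{\mathcal I}\Big(\|\partial_xp_{VQ_b}\|^2+\lambda^2\|p_{VQ_b}\|^2\Big)\,d\theta\le C\,\nu\,b^{-1/2}\,[V]^2.\tag{8}$$

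By Cauchy–Schwarz and (6), $\|p_{VQ_b\mathsf m}\|^2\le Cb^{j+1/2}\|V\|_2^2$ when $\mathsf m$ is a product of $j\le1$ quadratures. Since $\lambda^2\tau\le\nu$, the case $j=0$ bounds the second term in (8).

For the first term, the same inequality and (4) give $\|\partial_xp_{VQ_b}\|^2\le C\sqrt b\,[V]^2$ for each $\theta$. This proves the claim with $\tau b$ in place of $\nu$. Next, use $t^2\le\sqrt b\,|t|+|t|^3/\sqrt b$ together with (3), (4) and (6):

$$\int_{\mathcal I}\|\partial_xp_{VQ_b}\|^2d\theta\le\sqrt b\,\|VQ_b\|_2^2+\frac{\|[X,VQ_b]\|_2^2+\|[P,VQ_b]\|_2^2}{\sqrt b}\le\frac{C[V]^2}{\sqrt b}.$$

This proves the claim with $1$ in place of $\nu$, so (8) holds.

*Step 2: moving the weight onto the operator.* Let $h(x)=(1+i\lambda(x-x_0))^{-1}$ and $W=h(X)Q_aY$. Then $Z=(1+i\lambda(X-x_0))WQ_b$. Substitute $X=X_\theta+(1-\cos\theta)X-\sin\theta\,P$ and use $p_{X_\theta V}=x\,p_V$. This gives

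$$p_Z=h^{-1}p_{WQ_b}+i\lambda(1-\cos\theta)\,p_{XWQ_b}-i\lambda\sin\theta\;p_{PWQ_b}.$$

The commutator of $|\partial_x|$ with $x$ is a Fourier multiplier of modulus one. Also $|h|\le1$, and both $|1-\cos\theta|$ and $|\sin\theta|$ are at most $\tau$ on $\mathcal I$. Hence

$$\big\|h\,|\partial_x|p_Z\big\|\le\|\partial_xp_{WQ_b}\|+\lambda\|p_{WQ_b}\|+\lambda\tau\big(\|\partial_xp_{XWQ_b}\|+\|\partial_xp_{PWQ_b}\|\big).$$

By (8), the left side of (7) is therefore at most

$$C\nu b^{-1/2}\Big([W]^2+\lambda^2\tau^2\big([XW]^2+[PW]^2\big)\Big).\tag{9}$$

This has the form $\operatorname{tr}(Y^\dagger GY)$, with $G\ge0$ independent of $Y$. The trace of $G$ is (9) with $W$ replaced by $W_0=h(X)Q_a$.

*Step 3: the trace of $G$.* Let $\mathsf m$ be a word of length $j\le2$ in $X$ and $P$. Since $\int|h|^2=\pi/\lambda$ and $|h|\le1$, the last two bounds in (6) give

$$\|h(X)\mathsf mQ_a\|_2^2=\int|h(x)|^2\,\|\langle x|\mathsf mQ_a\|^2dx\le Ca^jS.$$

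Commuting $h(X)$ to the left in $\mathsf mh(X)$ produces at most four terms $h^{(l)}(X)\mathsf m'$, up to phases, where $\mathsf m'$ has length $j-l$. As $|h^{(l)}|\le2\lambda^l|h|$, we get $\|\mathsf mW_0\|_2^2\le C\Lambda^{2j}S$. Since $\Lambda^2\le b$, it follows that

$$[W_0]^2\le CbS,\qquad[XW_0]^2+[PW_0]^2\le Cb\Lambda^2S.$$

Now $\lambda\tau\Lambda\le1$ gives $\operatorname{tr}G\le C\nu\sqrt b\,S$. ∎

*Proof of Theorem 6.* Let $Z=Q_aYQ_b$ and define $(T\varphi)(\xi)=|\widehat Z(\xi)|\,\langle x_\theta|Q_c|\varphi\rangle$. Then $Q_c\mathsf S(Z)Q_c=\pi^{-r}T^*T$. The operator $TT^*$ has kernel

$$|\widehat Z(\xi)|\,\mathcal K(\xi,\xi')\,|\widehat Z(\xi')|,\qquad\mathcal K(\xi,\xi'):=\langle x_\theta|Q_c^2|x'_{\theta'}\rangle.$$

To bound $\langle f,TT^*f\rangle$, apply $2uv\le u^2+v^2$ with $u=|f(\xi)\widehat Z(\xi')|$ and $v=|f(\xi')\widehat Z(\xi)|$. Since $|\mathcal K|$ is symmetric, this gives

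$$\|TT^*\|\le\sup_\xi\int|\mathcal K(\xi,\xi')|\,|\widehat Z(\xi')|^2\,d\xi'.\tag{10}$$

*One mode.* The integrand is invariant under $(x',\theta')\mapsto(-x',\theta'+\pi)$. We may therefore integrate over $\phi=\theta'-\theta\in[-\pi/2,\pi/2]$. Apply (5) with $w=e^{-2/c+i\phi}$. Then $|1+w|\ge1$, $|1-w|\asymp c^{-1}+|\phi|$, and

$$\operatorname{Re}\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w|^2}\asymp\frac1{c\,(c^{-1}+|\phi|)^2},\qquad\operatorname{Re}\frac{1-w}{1+w}\ge0 .$$

Let $\tau$ range over $\{2^j/c:j\ge0\}$. The smallest such $\tau\ge|\phi|$ is comparable to $c^{-1}+|\phi|$. Hence

$$|\mathcal K(\xi,\xi')|\le C\sum_\tau\tau^{-1/2}\,\frac{\mathbf 1\{|\phi|\le\tau\}}{1+\lambda_\tau^2(x-x')^2},\qquad\lambda_\tau:=\min\Big\{\frac1{\tau\sqrt c},\sqrt b\Big\}.$$

Since $\tau\ge1/c$, we have $\lambda_\tau\le\sqrt c$. Since also $a\le c$, the hypotheses of Lemma 7 hold.

Moreover $\nu/\lambda_\tau\le\tau\sqrt c$. This is clear if $\lambda_\tau=1/(\tau\sqrt c)$. Otherwise $\lambda_\tau=\sqrt b\le\sqrt c$, and $\nu/\lambda_\tau\le\tau\sqrt b$. Lemma 7 thus supplies operators $G_\tau$ with

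$$\operatorname{tr}G_\tau\le Ca\sqrt b\,\min\{1,\tau R\},\qquad R:=\min\{\sqrt{c/a},\,b\}.$$

Summing two geometric series gives $\sum_\tau\tau^{-1/2}\min\{1,\tau R\}\le C\sqrt R$. Put $G_\xi=C\sum_\tau\tau^{-1/2}G_\tau$. Then

$$\int|\mathcal K(\xi,\xi')|\,|\widehat Z(\xi')|^2d\xi'\le\operatorname{tr}(Y^\dagger G_\xi Y),\qquad\operatorname{tr}G_\xi\le Ca\sqrt{bR}.\tag{11}$$

*Several modes.* Both sides of the first inequality in (11) are positive semidefinite forms on the finite-dimensional space of matrices $Y$ with a given Fock cutoff. Such inequalities are preserved by tensor products. The kernel $\mathcal K$ and the map $Y\mapsto\widehat Z$ both factorise over the modes. So the integral in (10) is at most

$$\operatorname{tr}\Big(Y^\dagger\bigotimes_jG_{\xi_j}\,Y\Big)\le\|Y\|^2\prod_j\operatorname{tr}G_{\xi_j}\le(Ca\sqrt{bR})^r\|Y\|^2 .\qquad∎$$

### B. Finite moments assumption

A square Fock truncation must reach photon number $d_*^2$ when $E\asymp1$, because of coherences between low and high photon numbers. We instead keep the blocks of the observable for which the *product* of the two photon numbers is at most of order $d_*^2$. This is the hyperbolic cross of approximation theory [15].

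Let $D=E^{1/n}$ and $d=2^JD$ for an integer $J\ge0$. For $0\le k\le J$, put $a_k=2^{-k}d$ and $b_k=2^kd$. Given an admissible $O$, define

$$B_0=\Pi_dO\Pi_d,\qquad B_k=2\,\Pi_{a_k}O\,(\Pi_{b_k}-\Pi_{b_{k-1}})\quad(k\ge1),\qquad\widetilde O=\sum_{k=0}^J\frac{B_k+B_k^\dagger}2 .$$

Then $B_k=\Pi_{a_k}B_k\Pi_{b_k}$ and $\|B_k\|\le2d^\alpha$.

**Lemma 8.** *Every admissible state satisfies $|\operatorname{tr}(\rho O)-\operatorname{tr}(\rho\widetilde O)|\le CE\,d^{\,\alpha-n}$.*

*Proof.* Let $\Delta_0=\Pi_D$ and $\Delta_j=\Pi_{2^jD}-\Pi_{2^{j-1}D}$ for $j\ge1$. Then $\widetilde O=\sum_{j+l\le2J}\Delta_jO\Delta_l$.

Set $u_j^2=2^{jn}\operatorname{tr}(\rho\Delta_j)$. By (1), $\sum_ju_j^2\le1+2^n$. By Cauchy–Schwarz,

$$|\operatorname{tr}(\rho\,\Delta_jO\Delta_l)|\le\|\Delta_jO\Delta_l\|\sqrt{\operatorname{tr}(\rho\Delta_j)\operatorname{tr}(\rho\Delta_l)}\le D^\alpha\,2^{-(n-\alpha)(j+l)/2}\,u_ju_l .$$

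For each $s$ we have $\sum_{j+l=s}u_ju_l\le1+2^n$. Summing over $s>2J$ gives the bound $CD^\alpha2^{-(n-\alpha)J}=CEd^{\alpha-n}$. ∎

From now on, $J$ is the least non-negative integer for which this bound is at most $\epsilon/2$. Then $d\le Cd_*$.

**Lemma 9.** *Let $a\ge D$ and $0<\gamma<n$. Suppose that a bounded operator $T$ satisfies $\|T\Pi_c\|^2\le U(c/a)^\gamma$ for all $c\ge a$. Then $\operatorname{tr}(T\rho T^\dagger)\le CU$ for every admissible $\rho$.*

*Proof.* Split the identity into $\Pi_a$ and the shells $\Pi_{2^ia}-\Pi_{2^{i-1}a}$, $i\ge1$. By (1), the $i$-th piece has probability at most $2^n2^{-in}$. The triangle inequality gives $\|T\sqrt\rho\|_2\le\sqrt{2^nU}\sum_{i\ge0}2^{-i(n-\gamma)/2}$. ∎

## V. Homodyne and amplified homodyne shadow tomography

Both parts of Theorem 1 are proved in the same way. For each $k$ we construct a single-copy estimator $F_k$ with

$$\mathbb EF_k=\operatorname{tr}(\rho B_k),\qquad\mathbb E|F_k|^2\le v\,4^{-\gamma k}.\tag{12}$$

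For each copy, draw $k\in\{0,\dots,J\}$ with probability $\pi_k\propto2^{-\gamma k}$, and output $F=\operatorname{Re}F_k/\pi_k$. Then

$$\mathbb EF=\operatorname{tr}(\rho\widetilde O),\qquad\mathbb EF^2\le v\Big(\sum_k2^{-\gamma k}\Big)^2\le Cv.$$

Lemmas 5 and 8 and a union bound then show that $C\lceil v/\epsilon^2\rceil\log(L/\delta)$ copies suffice. The measurements below act mode by mode, so the same data serve all $L$ observables.

Fix $k$, and write $a,b,B$ for $a_k,b_k,B_k$. Thus $D\le a\le b$, $ab=d^2$ and $a/b=4^{-k}$. Any operator $Z=\Pi_aZ\Pi_b$ can be written as $Q_aYQ_b$ with $Y$ finite and $\|Y\|\le e^2\|Z\|$.

### A. Local homodyne detection

*Proof of Theorem 1(b).* Take $F_k=\widehat B$ and $T=\mathsf S(B)^{1/2}$. Since $\|Q_c^{-1}\Pi_c\|\le e$, Theorem 6 gives, for $c\ge a$,

$$\|T\Pi_c\|^2\le C^rd^{2\alpha}(ab)^r\min\Big\{1,\Big(\frac c{ab^2}\Big)^{r/4}\Big\}\le C^r\,d^{\,2r-2\gamma+2\alpha}\,4^{-\gamma k}\,(c/a)^\gamma .$$

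Here we used $\min\{1,x^{r/4}\}\le x^\gamma$. By Lemma 9, (12) holds with $v=C^rd^{\,2r-2\gamma+2\alpha}$. ∎

*Proof of Theorem 3(a).* Replace the observable by its compression $B$ to at most $M$ photons per mode. Then $B=Q_MYQ_M$ with $\|Y\|\le e^{2r}$. Likewise, $\rho_A=Q_M\rho'Q_M$ with $\rho'\ge0$ and $\operatorname{tr}\rho'\le e^{2r}$. Theorem 6 with $a=b=c=M$ gives $\mathbb E|\widehat B|^2\le C^rM^{3r/2}$, and Lemma 5 applies. ∎

### B. Local amplified homodyne detection

The loss in Theorem 1(b) for small $n$ comes from components of the state with many more than $b$ photons. We suppress them by post-selecting on a weak Gaussian measurement. Related filters are used in CV key distribution [16].

Let $\kappa^2=1/(2b)$ and $\eta=\sqrt{1-\kappa^2}$. In setting $k$, the following is done to every mode.

1. The mode passes through a two-mode squeezer of gain $\eta^{-2}$, whose idler starts in the vacuum.
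2. The idler is heterodyned, with outcome $y_j\in\mathbb C$.
3. The signal is homodyned at a uniform phase.

On $r$ modes, the first two steps have the Kraus operators

$$K_y=(\eta/\sqrt\pi)^r\,e^{-|y|^2/2}\,R_y,\qquad R_y:=e^{\kappa\,\bar y\cdot\hat a^\dagger}\,\eta^{\mathsf N}.$$

*Proof of Theorem 1(a).* Take $\gamma=\min\{n/2,1/4\}$. Let $\mathbb D$ be the unit disc. For $y\in\mathbb D^r$, define

$$B_y:=e^{-\kappa\,y\cdot\hat a}\,\eta^{-\mathsf N}\,B\,\eta^{-\mathsf N}e^{-\kappa\,\bar y\cdot\hat a^\dagger}.$$

Annihilation operators preserve the ranges of $\Pi_a$ and $\Pi_b$. Hence $B_y=\Pi_aB_y\Pi_b$ and $R_y^\dagger B_yR_y=B$. On the range of $\Pi_b$ we have $\|\kappa\,y\cdot\hat a\|\le\sqrt r$ and $\eta^{-\mathsf N}\le\sqrt2$. Therefore $\|B_y\|\le C^rd^\alpha$.

The estimator is

$$F_k:=\eta^{-2r}e^{|y|^2}\,\mathbf 1\{y\in\mathbb D^r\}\,\widehat{B_y}(\xi),$$

where $y$ and $\xi$ are the outcomes on the $r$ modes of the observable. It satisfies

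$$\mathbb EF_k=\pi^{-r}\!\int_{\mathbb D^r}\operatorname{tr}(R_y\rho R_y^\dagger B_y)\,d^{2r}y=\operatorname{tr}(\rho B),\qquad\mathbb E|F_k|^2\le C^r\sup_{y\in\mathbb D^r}\operatorname{tr}(T_y\rho T_y^\dagger),$$

with $T_y=\mathsf S(B_y)^{1/2}R_y$.

Let $c\ge a$ and $c'=\min\{c,8b\}$. We claim that

$$\|Q_{c'}^{-1}R_y\Pi_c\|\le C^r.\tag{13}$$

With $\zeta=\kappa e^{1/c'}\bar y$, we have

$$Q_{c'}^{-1}R_y=\big(e^{\zeta\cdot\hat a^\dagger}Q_{c'}\big)\,(\eta e^{2/c'})^{\mathsf N}.$$

If $c'=c$, the second factor has norm at most $e^2$ on the range of $\Pi_c$. If $c'=8b$, it is a contraction, because $\eta\le e^{-1/(4b)}$.

For the first factor, put $\beta=1-e^{-2/c'}$, so that $Q_{c'}^2$ has the normally ordered form $:\!e^{-\beta\hat a^\dagger\cdot\hat a}\!:$. Completing the square shows that $e^{\zeta\cdot\hat a^\dagger}Q_{c'}^2e^{\bar\zeta\cdot\hat a}$ equals $e^{|\zeta|^2/\beta}$ times a displaced copy of $Q_{c'}^2$. Since $|\zeta|^2/\beta\le Crc'/b\le Cr$, this proves (13).

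Combining (13) with Theorem 6 at the scale $c'$ gives

$$\|T_y\Pi_c\|^2\le C^rd^{2\alpha}a^rb^{r/2}\Big(\frac{c'}a\Big)^{r/4}\le C^r\,d^{\,3r/2+2\alpha}\,4^{-\gamma k}\,(c/a)^\gamma .$$

The last step uses $(c'/a)^{r/4}\le(c/a)^\gamma(8b/a)^{r/4-\gamma}$. By Lemma 9, (12) holds with $v=C^rd^{\,3r/2+2\alpha}$. ∎

### C. Comparison to related work

The homodyne bound of [1, Sec. V-A] is of order $M^{2r}\Sigma^2\epsilon^{-2}$, up to a logarithm. There $M\asymp d_*^2$, and $\Sigma\ge M^\alpha$ bounds the weighted norm of one snapshot. Its exponent of $d_*$ is therefore at least $4r+4\alpha$. Theorem 1(b) more than halves this exponent with the same data, for all $r,n,\alpha$.

In the cutoff model, Theorem 3 replaces the one-mode exponents $13/3$ of [4] and $4$ of [5] by $3/2$. It also improves on the exponent $2r$ of [6], while using only Gaussian measurements.

The bounds of [1] and [4] additionally reconstruct the marginals in trace norm. That is a different and more demanding task, which we do not treat.

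## VI. Lower bounds for Gaussian measurements

Fix a Gaussian POVM $\mathsf E$ on $r$ modes. For a trace class operator $T$, let $\mu_T$ be the complex measure $\operatorname{tr}(\mathsf E(\cdot)T)$. Write $|\mu_T|$ for its variation and $\|\mu_T\|$ for the total mass of $|\mu_T|$. Let $\mathrm{vac}$ denote the vacuum state. For $|z|<1$, set

$$\Gamma_z:=(1+z)^r(-z)^{\mathsf N},\qquad s:=\frac{1-z}{1+z},\qquad s_1:=\operatorname{Re}s=\frac{1-|z|^2}{|1+z|^2}.$$

The operator $\Gamma_z$ has trace one and Wigner function $(\pi s)^{-r}e^{-|v|^2/s}$. For $z\le0$ this is the usual formula for thermal states, and it extends analytically.

**Lemma 10.**

(i) *If $z$ is real, then $\mu_{\Gamma_z}$ is a probability measure.*

(ii) *If $|z|^2\le\operatorname{Re}z$, then $|\mu_{\Gamma_z}|\le s_1^{-r/2}\mu_{\rm vac}$.*

(iii) *For all $|z|<1$, $\|\mu_{\Gamma_z}\|\le(|s|/s_1)^r$.*

*Proof.* Inequalities of the form $|\operatorname{tr}(\mathsf FT)|\le\operatorname{tr}(\mathsf FT')$ are preserved under positive combinations and ultraweak limits of the effect $\mathsf F$. So it suffices to test on a pure Gaussian state $\psi$.

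The Wigner function of $\psi$ is positive, which gives (i). The modulus of the Wigner function of $\Gamma_z$ is $(|s|/s_1)^r$ times that of $\Gamma_{z'}$ for a real $z'$. This gives (iii).

For (ii), let $\psi$ have mean $v_0$ and covariance matrix $V$, normalised so that $V=I$ for the vacuum. Then

$$\langle\psi|\Gamma_z|\psi\rangle=2^r\det(V+s)^{-1/2}\exp\big(-v_0^\intercal(V+s)^{-1}v_0\big),$$

and the vacuum corresponds to $s=1$. The hypothesis is equivalent to $|s|^2\le s_1$, which also forces $s_1\le1$. Hence, for $g>0$,

$$\operatorname{Re}\frac1{g+s}=\frac{g+s_1}{g^2+2gs_1+|s|^2}\ge\frac1{g+1}.$$

So the exponential factor is at most that of the vacuum in modulus. The eigenvalues of $V$ come in $r$ pairs $g,1/g$. With $u=g+1/g$, each pair satisfies

$$\frac{(g+1)(g^{-1}+1)}{|g+s|\,|g^{-1}+s|}\le\frac{2+u}{1+s_1^2+s_1u}\le\frac1{s_1}.$$

Multiplying over the pairs and taking the square root proves (ii). ∎

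*Proof of Theorem 2.* Let $d\ge1$, $z=e^{-1/d}$ and $0<q\le1/2$. Then $s\asymp1/d$ and $s\le1/2$. Let $\sigma=(1-z)^rz^{\mathsf N}$ be the thermal state, so that $s^r\Gamma_z=(-1)^{\mathsf N}\sigma$. Define the $r$-mode states

$$\begin{aligned}\omega_0&=(1-q)\,\mathrm{vac}+q\sigma,\\ \omega_1&=\omega_0+qs^r(\Gamma_z-\mathrm{vac})=(1-q-qs^r)\,\mathrm{vac}+q\big(I+(-1)^{\mathsf N}\big)\sigma .\end{aligned}$$

Choose $L$ disjoint blocks of $r$ modes, and leave the remaining modes in the vacuum. Let $\rho_0$ be the product state with $\omega_0$ on every block. Let $\rho_\ell$ be the same state with $\omega_1$ on block $\ell$. Take $O_\ell=(-1)^{\mathsf N}H^\alpha$ on block $\ell$.

*Choice of parameters.* We have

$$\operatorname{tr}\big(O_\ell(\rho_\ell-\rho_0)\big)=q\big(\operatorname{tr}(\sigma H^\alpha)-s^r\big)\ge qd^\alpha/C.$$

This is at least $3\epsilon$ if $q=C_1\epsilon d^{-\alpha}$ with $C_1$ large.

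A set $A$ of at most $r$ modes meets at most $r$ blocks. Summing over these blocks $i$,

$$H_A^n\le I+\sum_i\mathbf 1\{\mathsf N_i>0\}(1+r\mathsf N_i)^n.$$

Away from the vacuum, both $\omega_0$ and $\omega_1$ are at most $2q\sigma$. So every moment in (1) is at most $1+Cqd^n=1+CC_1\epsilon d^{n-\alpha}$. This is at most $E$ if $d=d_*/C_2$ with $C_2$ large.

Finally, if $\epsilon\le E^{\alpha/n}/C$ with $C$ large enough, then $d\ge E^{1/n}\ge1$ and $q\le1/2$, as required.

*Information in one copy.* Outside block $\ell$, the states $\rho_0$ and $\rho_\ell$ agree and are a mixture of coherent states. Contracting a pure Gaussian state with a coherent state gives a multiple of a pure Gaussian state. Hence any Gaussian POVM on all $m$ modes induces a Gaussian POVM on block $\ell$.

For this POVM, $\mu_{\omega_0}\ge\frac12\mu_{\rm vac}$. Lemma 10(i) and (ii) give

$$\chi^2(\mu_{\omega_1}\|\mu_{\omega_0})\le2q^2s^{2r}\,\chi^2(\mu_{\Gamma_z}\|\mu_{\rm vac})\le2q^2s^{3r/2}.$$

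Let $\mathbb P_\ell$ be the law of the whole transcript under $\rho_\ell$. Relative entropy is at most $\chi^2$, so the chain rule gives $\mathrm{KL}(\mathbb P_\ell\|\mathbb P_0)\le2Nq^2s^{3r/2}$, also for adaptive protocols.

*Information required.* Let $\mathcal E_\ell$ be the event that all $L$ outputs are $\epsilon$-accurate for $\rho_\ell$. The events $\mathcal E_0,\dots,\mathcal E_L$ are disjoint, and $\mathbb P_\ell(\mathcal E_\ell)\ge1-\delta$. Hence $\mathbb P_0(\mathcal E_\ell)\le\delta/L$ for some $\ell\ge1$. By data processing,

$$\mathrm{KL}(\mathbb P_\ell\|\mathbb P_0)\ge(1-\delta)\log\frac L\delta-\log2\ge\frac14\log\frac L\delta.\tag{14}$$

Therefore $N\ge\log(L/\delta)/(8q^2s^{3r/2})$. Substituting $q\asymp\epsilon d_*^{-\alpha}$ and $s\asymp1/d_*$ proves the theorem. ∎

Theorem 3(b) needs hard states with finite Fock support. It is proved in the Appendix.

*Proof of Proposition 4.* For an integer $M\ge1$, let

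$$\beta_\pm=2^{-M}\sum_{k=0}^M\big(1\pm(-1)^k\big)\binom Mk|k\rangle\langle k|,\qquad\omega_\pm=(1-q)\,\mathrm{vac}+q\beta_\pm .$$

The expectations of $(-1)^{\mathsf N}H^\alpha$ in these two states differ by at least $q(M/2)^\alpha$. Their $n$-th moments are at most $1+q(2M)^n$. As in the previous proof, the choice $q=C_1\epsilon M^{-\alpha}\le1/2$ and $M=\lfloor d_*/C_2\rfloor$ makes both states admissible, with a gap of at least $3\epsilon$.

For the Fock state $|k\rangle$, the heterodyne outcome $y$ has uniform phase, and $u=|y|^2$ has density $e^{-u}u^k/k!$. The densities for $\omega_+$ and $\omega_-$ therefore differ by $q\,2^{1-M}e^{-u}L_M(u)$, where $L_M$ is the Laguerre polynomial.

Since $\int_0^\infty e^{-u}L_M(u)^2du=1$, Cauchy–Schwarz bounds the total variation distance per copy by $q2^{-M}$. Success requires total variation distance at least $1/2$ between the two transcripts. Hence $N\ge2^M$. ∎

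## VII. Examples and limitations

The table lists the optimal number of copies in three cases, omitting the factor $\log(L/\delta)$. Homodyne detection alone attains each of them.

| Observables | Promise | Copies |
|---|---|---|
| bounded, one mode | $\operatorname{tr}(\rho H)\le E$ | $\Theta(E^{3/2}\epsilon^{-7/2})$ |
| bounded, two modes | $\operatorname{tr}(\rho H)\le E$ | $\Theta(E^{3}\epsilon^{-5})$ |
| $-H\le O\le H$, one mode | $\operatorname{tr}(\rho H^2)\le E$ | $\Theta(E^{7/2}\epsilon^{-11/2})$ |

In the first case, combining the variance $M^4$ of [5] with the truncation $M\asymp(E/\epsilon)^2$ of [1] would give $E^8\epsilon^{-10}$.

These are worst-case rates for ideal detectors. Particular observables, such as low-order moments [9], can be cheaper. The constants in Theorems 1 and 2 are not matched in their dependence on $r$. We leave open whether homodyne detection alone is optimal for $n\le r/4$, and whether joint Gaussian measurements on several copies can beat (2).

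## Appendix: Proof of Theorem 3(b)

It suffices to take $m=r$, with any other modes in the vacuum. Fix a smooth function $f:\mathbb R\to[0,1]$ that is supported in $[0,1]$ and equals one on $[1/3,2/3]$. For large $M$ we have $\operatorname{tr}f(\mathsf N/M)\asymp M^r$. Define

$$\sigma=\frac{f(\mathsf N/M)}{\operatorname{tr}f(\mathsf N/M)},\qquad\Theta=(-1)^{\mathsf N}\sigma .$$

Fourier inversion of $e^xf(x)$ gives a Schwartz function $g$ such that

$$(-1)^{\mathsf N}f(\mathsf N/M)=\int g(t)\,(-z_t)^{\mathsf N}\,dt,\qquad z_t=e^{(-1+it)/M}.$$

Fix a Gaussian POVM. Lemma 10(iii) gives, for all $t$,

$$\|\mu_{(-z_t)^{\mathsf N}}\|\le\Big(\frac{|1-z_t|}{1-|z_t|^2}\Big)^r\le C(1+|t|)^r .$$

If $|t|\le\sqrt M$, then $|z_t|\le\cos(t/M)$, so Lemma 10(ii) applies and gives

$$|\mu_{(-z_t)^{\mathsf N}}|\le(1-|z_t|^2)^{-r/2}\mu_{\rm vac}\le CM^{r/2}\mu_{\rm vac}.$$

Integrate these bounds against $|g|$. Since $g$ decays faster than any power, we obtain

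$$\|\mu_\Theta\|\le CM^{-r},\qquad|\mu_\Theta|\le C_0M^{-r/2}\mu_{\rm vac}+\mu',\qquad\|\mu'\|\le CM^{-2r},\tag{15}$$

where the positive measure $\mu'$ collects the contribution of $|t|>\sqrt M$. In particular, $\vartheta:=\operatorname{tr}\Theta$ satisfies $|\vartheta|\le CM^{-r}\le1/2$ for large $M$.

For $\epsilon\le1/12$, the operators

$$\omega_0=\tfrac12(\mathrm{vac}+\sigma),\qquad\omega_1=\omega_0+6\epsilon\,(\Theta-\vartheta\,\mathrm{vac})$$

are states with at most $M$ photons. Their parities differ by $6\epsilon(1-\vartheta)\ge3\epsilon$.

Let $\varphi=d|\mu_\Theta|/d\mu_{\omega_0}$. Since $-\sigma\le\Theta\le\sigma$, we have $\varphi\le2$. Also $\mu_{\rm vac}\le2\mu_{\omega_0}$. On the set where $\varphi>4C_0M^{-r/2}$, (15) therefore gives $|\mu_\Theta|\le\frac12|\mu_\Theta|+\mu'$, that is, $|\mu_\Theta|\le2\mu'$. Splitting the integral along this set,

$$\int\varphi^2\,d\mu_{\omega_0}=\int\varphi\,d|\mu_\Theta|\le4C_0M^{-r/2}\|\mu_\Theta\|+4\|\mu'\|\le CM^{-3r/2}.$$

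It follows that

$$\chi^2(\mu_{\omega_1}\|\mu_{\omega_0})\le C\epsilon^2\big(M^{-3r/2}+\vartheta^2\big)\le C\epsilon^2M^{-3r/2}.$$

The chain rule and (14) with $L=1$ complete the proof. ∎
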